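\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{Quadratic area does not suffice for morphing planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how much room is needed to morph between two straight-line grid drawings of a triangulation by planar linear morphs, each of which ends on the grid. Every triangulation on $n$ vertices can be drawn in area $O(n^2)$, and Barrera-Cruz, Haxell and Lubiw showed that Schnyder drawings can also be morphed in area $O(n^2)$, after refining the grid by a factor of~3. We show that this fails for general drawings. There are two drawings of area at most $n^2$ such that every morph between them needs area $n^{2.32}$, whatever the number and the directions of its steps. If the outer face stays fixed, then the grid may have to be refined by a factor of $\Omega(n/\log n)$. Our examples are planar 3-trees, and for this class the last bound is tight up to the logarithm: a factor of $6n-15$ always suffices, regardless of the size of the input grid.
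\end{abstract}

\section{Introduction}\label{sec:intro}

Cairns~\cite{Cairns} proved that two straight-line drawings of a plane triangulation can always be joined by a morph that preserves planarity. Alamdari et al.~\cite{Alamdari} showed that $O(n)$ \emph{linear morphs} are enough, where a linear morph moves every vertex along a segment at constant speed. Their intermediate drawings come with no bound on the grid size. Since a single drawing needs only area $O(n^2)$~\cite{dFPP,Schnyder}, one would like to know whether a morph needs asymptotically more room than the drawings at its two ends.

Two results suggest that it does not. Barrera-Cruz, Haxell and Lubiw~\cite{BHL} morph between Schnyder drawings, which lie on a $(2n-5)\times(2n-5)$ grid, keeping the outer face fixed and refining the grid by a factor of~3. They ask for an extension to all straight-line drawings of triangulations. Biedl, Lubiw and Spalding-Jamieson~\cite{BLS} morph between arbitrary drawings on an $O(n)\times O(n)$ grid while staying on such a grid, provided that each edge may have $O(1)$ bends. They ask whether the bends can be avoided. In the other direction, there are lower bounds for particular methods: convexifying a drawing without changing its $y$-coordinates may need a super-exponential grid~\cite{Kleist}, and the morphs of Floater and Gotsman~\cite{FG} may have exponentially small resolution~\cite{DF}.

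In this paper we prove lower bounds that apply to all piecewise linear straight-line morphs on the grid. Drawings of area $n^2$ may need area $n^{2.32}$, and drawings of area $O(n)$ may need area $\Omega(n^2/\log^2 n)$. Thus the area bounds of~\cite{BHL} and~\cite{BLS} have no analogue for straight-line morphs between general drawings of quadratic area. With the outer face fixed, the factor~3 of~\cite{BHL} must be replaced by $\Omega(n/\log n)$. All of these bounds hold for planar 3-trees, for which we also show that a factor of $6n-15$ is enough.

Our results fall short of answering the question of~\cite{BLS} exactly as it is posed. There the input lies on a \emph{square} grid of side $O(n)$ and the outer face may move, whereas our drawings of area $n^2$ measure roughly $n^{3/2}\times n^{1/2}$.

The obstruction is arithmetic. Two grid vectors that are very short compared with the outer triangle must be parallel, since their determinant is a small integer. The determinant is a quadratic function of time during a linear morph, so vectors that are parallel at the start, in the middle and at the end are parallel throughout. Hence two parts of a drawing that consist mostly of short edges cannot rotate relative to each other. We place two such parts at the centres of two spirals that wind in opposite directions. The spirals keep the edges short, and the short edges keep the spirals from unwinding.

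Several ingredients have precedents. Our short edges come from $K_{2,n}$, whose small grid drawings were shown to be elongated by Biedl, Chan and L\'opez-Ortiz~\cite{BCL} and by Frati~\cite{Frati}. Nested triangles with constrained edge directions are a standard source of exponential area~\cite{DTT,Biedl}. The fact that an edge turns by less than $\pi$ in a linear morph underlies the bound on the number of steps in~\cite{Alamdari}. Our upper bound follows the plan of scaling a drawing and then normalizing it from the bottom up, which was used for trees in~\cite{Trees}.

Section~\ref{sec:books} describes the subgraphs that supply short edges. Section~\ref{sec:main} states our results and outlines the proofs. In Section~\ref{sec:twist} we define a quantity that a morph of small area cannot change. We apply it to drawings of linear area in Section~\ref{sec:linear} and to drawings of quadratic area in Section~\ref{sec:quadratic}. The upper bound is proved in Section~\ref{sec:upper}.

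\subsection{Definitions and notation}

A \emph{drawing} of a triangulation $T$ is a straight-line planar drawing with a prescribed outer face. Its \emph{area} is the area of its outer triangle. It is a \emph{grid drawing} if its vertices lie in $\Z^2$ and a \emph{half-grid drawing} if they lie in $\frac12\Z^2$.

The linear morph $\langle\Gamma^0,\Gamma^1\rangle$ consists of the vertex placements $\Gamma^t=(1-t)\Gamma^0+t\Gamma^1$, $t\in[0,1]$. It is \emph{planar} if each $\Gamma^t$ is a drawing, which happens exactly when no face ever degenerates. A \emph{grid morph} is a finite sequence of grid drawings in which the linear morph between any two consecutive drawings is planar. We call these linear morphs its \emph{steps}.

The \emph{area of a grid morph} is the largest area of a drawing that occurs at any time during any step. It is at most the largest width times the largest height of the grid drawings in the sequence. In particular, a lower bound on it is a lower bound on the size of every rectangular grid that accommodates the morph.

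A \emph{planar 3-tree} is a triangulation obtained from a triangle by repeatedly inserting a vertex in an interior face and joining it to the three vertices of that face. For a triangle $C$ and a nonzero linear functional $\ell$, we write $w_\ell(C)=\max_C\ell-\min_C\ell$. The \emph{height} of $C$ is $w_y(C)$. For a 3-cycle $C$ in a drawing with outer triangle $O$, the \emph{relative size} of $C$ is
\[
\rho(C)=\max_{\ell}\,\frac{w_\ell(C)}{w_\ell(O)}\le 1 .
\]

\section{Books and their properties}\label{sec:books}

Let $C=abc$ be an interior face. To fill $C$ with a \emph{book} of length $K$ and \emph{spine} $ab$, set $p_K=c$ and, for $i=K,\dots,1$, insert a vertex $p_{i-1}$ in the face $abp_i$. In a drawing, the vectors $r_i=p_i-p_{i-1}$, $1\le i\le K$, are the \emph{rungs} of the book. Since $p_{i-1}$ lies in the interior of $abp_i$, we have the following property.
\begin{description}
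\item[(P)] No rung is parallel to the spine.
\end{description}
We first note that a book can be drawn along a single row.

\begin{lemma}\label{lem:fill}
Let $C=abc$ be a triangle with even integer coordinates whose area is more than $K$ times its height. If $ab$ is not horizontal, then a book of length $K$ with spine $ab$ has a grid drawing in $C$ in which $r_1,\dots,r_{K-1}$ are horizontal.
\end{lemma}
\begin{proof}
Start at the midpoint $q$ of $ab$ and move horizontally into $C$. Over a distance of at most $K$, each barycentric coordinate changes by at most $K\,w_y(C)/(2\area(C))<\frac12$, so we stay in the interior of $C$. Place $p_i$ at distance $i+1$ from $q$, for $0\le i<K$. For $1\le i<K$ the point $p_{i-1}$ lies on the open segment $qp_i$, and hence in the interior of $abp_i$. \qed
\end{proof}

Next we show that most rungs are short in every drawing of moderate area. From now on $X$ denotes an upper bound on the area of the drawings under consideration, and $L=\ln(8X)$. A rung is \emph{short} if it equals $\varepsilon d$, where $d$ is the difference of two points of the triangle $C$ and $0<\varepsilon\le 4L/K$.

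\begin{lemma}\label{lem:short}
In a half-grid drawing of area at most $X$, a 3-cycle $C$ filled with a book of length $K$ has area at least $K/8$, and all but at most $K/4$ of the rungs are short.
\end{lemma}
\begin{proof}
Let $\gamma_i=\area(abp_i)$. The numbers $\gamma_0<\dots<\gamma_K\le X$ are positive multiples of $1/8$, which gives the first statement. Let $q$ be the point where the ray from $p_i$ through $p_{i-1}$ meets $ab$. Then $r_i=\varepsilon_i(p_i-q)$, where
\[
\varepsilon_i=1-\gamma_{i-1}/\gamma_i\le\ln(\gamma_i/\gamma_{i-1}).
\]
Thus $\sum_i\varepsilon_i\le\ln(\gamma_K/\gamma_0)\le L$, and at most $K/4$ of the $\varepsilon_i$ exceed $4L/K$. \qed
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:quadratic}
For every sufficiently large $n$ there is a planar 3-tree on $n$ vertices with two grid drawings that have the same outer triangle and a bounding box of area at most $n^2$, such that every grid morph between them has area
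\[
\Omega\big(n^{\log_2 5}/\log^5 n\big).
\]
In particular, the area exceeds $n^{2.32}$ for large $n$.
\end{theorem}

In Theorem~\ref{thm:quadratic}, and in the first part of the next theorem, the outer vertices are free to move. We say that a sequence of planar linear morphs has \emph{refinement} $R$, for a positive integer $R$, if the outer vertices do not move and each linear morph starts and ends with all vertices in $\frac1R\Z^2$.

\begin{theorem}\label{thm:linear}
For every large even $n$ there is a planar 3-tree on $n$ vertices with two grid drawings that have the same outer triangle, width at most $8n$ and height $8$, such that
\begin{enumerate}
\item every grid morph between them has area $\Omega(n^2/\log^2n)$, and
\item every morph between them with refinement $R$ has $R=\Omega(n/\log n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $\Gamma$ and $\Gamma'$ be grid drawings of a planar 3-tree on $n$ vertices that agree on the outer vertices. Then there is a morph from $\Gamma$ to $\Gamma'$ with refinement $6n-15$ that consists of at most $6(n-3)$ linear morphs.
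\end{theorem}

The area bounds are proved as follows. We take a triangulation with two books, and call a drawing locked if its area and the relative sizes of the books are small enough to force all short rungs to be parallel. A locked drawing has a twist, which counts half-turns from one book to the other. Lemma~\ref{lem:step} says that a step preserves the twist if its first, middle and last drawings are locked. Well below area $n^2/\log^2 n$ every half-grid drawing is locked, so for Theorem~\ref{thm:linear} we only need two drawings of different twist.

Above area $n^2$ there are drawings that are not locked, and we must show that the morph cannot reach them. Lemma~\ref{lem:step} also limits how far one step can unwind a spiral, and by Lemma~\ref{lem:spiral} the centre of a spiral that has been unwound only this far is still small. It follows that the next drawing is locked as well. Its twist is therefore the original one, and so the unwinding does not accumulate from step to step.

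\section{Morphing preserves the twist}\label{sec:twist}

Throughout this section $T$ has two 3-cycles $C$ and $C'$ filled with books of length $K$. Their spines are $s$ and $s'$, and their rungs are $r_i$ and $r'_j$. We fix a sequence of edges $s'=g_0,g_1,\dots,g_k=s$ in which any two consecutive edges are distinct edges of a common 3-cycle. We call it the \emph{chain}. Consecutive edges of the chain are not parallel in any drawing.

For non-parallel segments or vectors $u$ and $v$, let $\angle(u,v)\in(0,\pi)$ be the angle of the counterclockwise rotation that makes $u$ parallel to $v$. It depends only on the lines spanned by $u$ and $v$. For a drawing of $T$ put
\[
\Phi=\sum_{l=1}^k\angle(g_{l-1},g_l),\qquad
\tau_{ij}=\angle(r'_j,s')+\Phi+\angle(s,r_i).
\]
By~(P) these quantities are defined for every drawing, and they vary continuously during a planar morph. Modulo $\pi$, the number $\tau_{ij}$ is the angle from $r'_j$ to $r_i$. In particular, $\tau_{ij}\in\pi\Z$ if these rungs are parallel.

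A half-grid drawing of area at most $X$ is \emph{locked} if
\begin{equation}\label{eq:locked}
\rho(C)\,\rho(C')\,X<\frac{K^2}{128L^2}.
\end{equation}

\begin{lemma}\label{lem:parallel}
In a locked drawing, all short rungs of the two books are parallel.
\end{lemma}
\begin{proof}
Let $O$ be the outer triangle and let $H=O-O$. The set $H$ is a hexagon whose vertices are the edge vectors of $O$ and their negatives. By bilinearity, $|\det(d,d')|\le2\area(O)\le 2X$ for all $d,d'\in H$. The support functions of $C-C$ and $H$ are $\ell\mapsto w_\ell(C)$ and $\ell\mapsto w_\ell(O)$, so $C-C\subseteq\rho(C)H$, and likewise for $C'$. If $r_i$ and $r'_j$ are short, then by~\eqref{eq:locked},
\[
|\det(r_i,r'_j)|\le\Big(\frac{4L}{K}\Big)^2\rho(C)\,\rho(C')\cdot2X<\frac14 .
\]
This determinant is a multiple of $\frac14$, so it is zero. Each book has a short rung by Lemma~\ref{lem:short}, and the result follows. \qed
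\end{proof}

Thus in a locked drawing $\Gamma$ the number $\tau_{ij}$ is the same for all pairs of short rungs. We call this common value the \emph{twist} $\tau(\Gamma)$. It is a multiple of $\pi$.

\begin{lemma}\label{lem:step}
Let $\langle\Gamma^0,\Gamma^1\rangle$ be a step of a grid morph of area at most $X$, and suppose that $\Gamma^0$ is locked.
\begin{enumerate}
\item Every drawing $\Gamma^t$ satisfies $\Phi<\tau(\Gamma^0)+2\pi$.
\item If $\Gamma^{1/2}$ and $\Gamma^1$ are also locked, then $\tau(\Gamma^1)=\tau(\Gamma^0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The drawings $\Gamma^0$, $\Gamma^{1/2}$ and $\Gamma^1$ are half-grid drawings of area at most $X$. By Lemma~\ref{lem:short} we can choose $i$ and $j$ such that $r_i$ and $r'_j$ are short in all three.

During the step each of these two vectors moves along a segment that avoids the origin, so it turns by less than $\pi$. The change in $\tau_{ij}$ up to time $t$ equals the signed turn of $r_i$ minus the signed turn of $r'_j$, because the two sides are continuous in $t$, vanish at $t=0$, and agree modulo $\pi$. Hence $\Phi<\tau_{ij}<\tau(\Gamma^0)+2\pi$ at all times.

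For the second part, $\det(r_i,r'_j)$ is a polynomial in $t$ of degree at most two. By Lemma~\ref{lem:parallel} it vanishes at $t=0$, $\frac12$ and $1$, so it vanishes identically. Then $\tau_{ij}$ is a continuous function of $t$ with values in $\pi\Z$, and it must be constant. \qed
\end{proof}

\section{Morphing drawings of linear area}\label{sec:linear}

In this section we prove Theorem~\ref{thm:linear}. Let $n=2K+4$. Take outer vertices
\[
a_1=(0,4),\qquad a_2=(16K,0),\qquad a_3=(0,-4),
\]
and insert a vertex $v$. It lies at $(4K,2)$ in the drawing $\Gamma_+$ and at $(4K,-2)$ in the drawing $\Gamma_-$. Fill $C=a_1a_2v$ and $C'=a_1a_3v$ with books of length $K$ whose spines are $s=a_2v$ and $s'=a_1a_3$. In both drawings each of these triangles has area at least $2K$ times its height, so we can draw the books by Lemma~\ref{lem:fill}.

\begin{proof}[of Theorem~\ref{thm:linear}]
For the first part, consider a grid morph of area $X$ from $\Gamma_+$ to $\Gamma_-$, and suppose that $128XL^2<K^2$. Since relative sizes are at most~1, every half-grid drawing that occurs in the morph is locked. We use the chain $a_1a_3,\ a_1a_2,\ a_2v$. By Lemma~\ref{lem:step}, $\tau(\Gamma_+)=\tau(\Gamma_-)$.

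In both drawings all but one of the rungs of each book are horizontal, so by Lemmas~\ref{lem:short} and~\ref{lem:parallel} the short rungs are horizontal. Let $\alpha=\arctan\frac1{4K}$ and $\beta=\arctan\frac1{6K}$. Adding the four angles in the definition of the twist gives
\begin{align*}
\tau(\Gamma_+)&=\tfrac\pi2+(\tfrac\pi2-\alpha)+(\alpha-\beta)+\beta=\pi,\\
\tau(\Gamma_-)&=\tfrac\pi2+(\tfrac\pi2-\alpha)+(\alpha+\beta)+(\pi-\beta)=2\pi .
\end{align*}
This is a contradiction. Hence $128X\ln^2(8X)\ge K^2$, and $X=\Omega(n^2/\log^2n)$.

For the second part, take a morph with refinement $R$ and scale it by $R$. We obtain a grid morph whose outer triangle is fixed and has area $X=64KR^2$ and height $8R$. Suppose that $32RL<K$. In each grid drawing of the morph, the $y$-component of a short rung is an integer of absolute value at most $8R\cdot4L/K<1$, so the rung is horizontal.

By Lemma~\ref{lem:short}, for each step there is a rung of the book in $C$ that is short at both ends of the step. This rung is horizontal throughout the step. By~(P) the spine $a_2v$ is then never horizontal. But $v$ starts above $a_2$ and ends below it, a contradiction. Hence $32R\ln(512KR^2)\ge K$, and $R=\Omega(n/\log n)$. \qed
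\end{proof}

The second part also has a consequence for square grids. Add a vertex at $(8K,-16K)$ and join it to $a_2$ and $a_3$. This gives two drawings of a triangulated convex quadrilateral whose width and height are both $\Theta(n)$. If the outer face must stay fixed, then a uniformly refined grid that supports a morph between them has $\Omega(n^2/\log n)$ rows and $\Omega(n^2/\log n)$ columns.

\section{Morphing drawings of quadratic area}\label{sec:quadratic}

In this section we prove Theorem~\ref{thm:quadratic}. We first show that a tightly wound spiral has a small centre. We then construct the two drawings, and finally we show that a morph of small area cannot unwind the first one.

A \emph{spiral} of length $m$ is built from a triangle $\Delta_0=q_0q_1q_2$ by inserting $q_{i+3}$ in the face $\Delta_i=q_iq_{i+1}q_{i+2}$, for $i=0,\dots,m-1$. Its \emph{centre} is the face $\Delta_m$. In a drawing, all the triangles $\Delta_i$ have the same orientation. Put
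\[
f_i=(-1)^i(q_{i+1}-q_i),\qquad 0\le i\le m+1 .
\]
Writing $q_{i+3}=\beta_iq_i+(\alpha_i-\beta_i)q_{i+1}+(1-\alpha_i)q_{i+2}$, we see that $q_{i+3}$ lies in the interior of $\Delta_i$ if and only if
\begin{equation}\label{eq:rec}
f_{i+2}=\alpha_if_{i+1}-\beta_if_i\quad\text{with}\quad 0<\beta_i<\alpha_i<1 .
\end{equation}
In this case $\beta_i=\area(\Delta_{i+1})/\area(\Delta_i)$.

Let $\varphi_i$ be the interior angle of $\Delta_i$ at $q_{i+1}$. The direction of $f_{i+1}$ is obtained by rotating that of $f_i$ through $\varphi_i$. The rotation is counterclockwise if $\Delta_0$ is clockwise, and vice versa. We call $\varphi_0+\dots+\varphi_m$ the \emph{slack} of the spiral.

A spiral of small slack may still have a long centre, but only if the centre has very small area. The next lemma quantifies this. Let $\kappa=4^4/5^5$, which is the maximum of $\lambda^4(1-\lambda)$ on $[0,1]$.

\begin{lemma}\label{lem:spiral}
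If a spiral of length $m$ is drawn with slack less than $4\pi$, then for every nonzero linear functional $\ell$,
\[
\left(\frac{w_\ell(\Delta_m)}{w_\ell(\Delta_0)}\right)^{3}\frac{\area(\Delta_m)}{\area(\Delta_0)}\le\kappa^{\,m-23}.
\]
\end{lemma}
\begin{proof}
By continuity we may assume that all the numbers $x_i=\ell(f_i)$ are nonzero. The vectors $f_i$ rotate monotonically through a total angle less than $4\pi$, so the sequence $x_0,\dots,x_{m+1}$ changes sign at most four times. Let $\lambda_i=w_\ell(\Delta_{i+1})/w_\ell(\Delta_i)$, which lies in $(0,1]$. The quantity to be bounded is $\prod_{i=0}^{m-1}\lambda_i^3\beta_i$.

Call $i\in\{1,\dots,m-2\}$ \emph{regular} if $x_{i-1},\dots,x_{i+3}$ have the same sign. Consider a regular $i$, and assume by symmetry that the sign is positive. For $k=i-1,i,i+1$, equation~\eqref{eq:rec} gives $x_{k+2}<x_{k+1}-\beta_kx_k$. In particular, $x_i>x_{i+1}>x_{i+2}>x_{i+3}$. For $k=i,i+1,i+2$, the functional $\ell$ has opposite signs on $q_{k+1}-q_k$ and $q_{k+2}-q_{k+1}$, so $w_\ell(\Delta_k)=\max(x_k,x_{k+1})=x_k$. Therefore
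\begin{equation}\label{eq:beta}
\beta_i<\frac{x_{i+1}-x_{i+2}}{x_i}=\lambda_i(1-\lambda_{i+1}).
\end{equation}

Let $I$ be the set of $i\in\{2,\dots,m-2\}$ for which $i-1$ and $i$ are both regular, that is, for which $x_{i-2},\dots,x_{i+3}$ have the same sign. Each sign change excludes at most five indices, so $|I|\ge m-23$. We apply~\eqref{eq:beta} to every regular index and discard factors that are at most~1. This gives
\[
\prod_{i=0}^{m-1}\lambda_i^3\beta_i\le\prod_{i\in I}\lambda_i^4(1-\lambda_i)\le\kappa^{\,m-23},
\]
as required. \qed
\end{proof}

\subsection{The triangulation and its two drawings}

Given a large $n$, let $m$ be the largest integer with $12(m+2)4^m\le n$, and set
\[
K=4^m,\qquad u=2^{m+1},\qquad h=(2m+4)u .
\]
Note that $K=\Theta(n/\log n)$. Start with the outer triangle $q_0zz'$ and insert $q_1$. Then insert $q_2$ in $q_0q_1z$ and $q'_2$ in $q_0q_1z'$. These vertices are placed at
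\[
q_0=(0,0),\qquad q_1=(0,h),\qquad q_2=\big((m+1)u,(m+3)u\big),\qquad z=(2h,2h),
\]
with $q_2'$ and $z'$ the mirror images of $q_2$ and $z$ in the $y$-axis.

Put a spiral of length $m$ in the clockwise triangle $\Delta_0=q_0q_1q_2$. Put a second one, with vertices $q'_0=q_0$, $q'_1=q_1$, $q'_2,\dots,q'_{m+2}$, in the counterclockwise triangle $q_0q_1q'_2$. We draw the first spiral in two ways, and in each case the second spiral is its mirror image.

\medskip\noindent\emph{The wound drawing.} Let
\[
f_i=(m+2-i)\,2^{m+2-i}\,(-i,1),\qquad 0\le i\le m+1 .
\]
This agrees with the positions of $q_0,q_1,q_2$ above, and all coordinates are even. For $0\le i<m$ and $j=m-i$, the identity $(-i-2,1)=2(-i-1,1)-(-i,1)$ gives
\[
f_{i+2}=\frac{j}{j+1}\,f_{i+1}-\frac{j}{4(j+2)}\,f_i .
\]
So~\eqref{eq:rec} holds and the drawing is planar. The centre has edge vectors $\pm8(-m,1)$ and $\pm2(-m-1,1)$, and it has area~8 and height~8. Its edge $q_{m+1}q_{m+2}$ is not horizontal.

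\medskip\noindent\emph{The unwound drawing.} Let $o=(q_0+q_1+2q_2)/4$ and let
\[
q_i=o+\Big(1-\frac{8\lfloor i/3\rfloor}{u}\Big)(q_{i\bmod 3}-o),\qquad 3\le i\le m+2 .
\]
All coordinates are even, since $q_0,q_1,q_2\in u\Z^2$. For large $m$ each scalar factor in this formula is at least $\frac12$. Thus $o$ lies in the interior of every $\Delta_i$, and so does $q_{i+3}$, which is on the open segment $q_io$. The centre contains the copy of $\Delta_0$ scaled by $\frac12$ about $o$. In particular, its area is at least $h(m+1)u/8$, while its height is at most $h$. The $y$-coordinate of $q_i$ is within $O(m^2)$ of that of $q_{i\bmod3}$, and the $y$-coordinates of $q_0,q_1,q_2$ differ by at least $u$. So again $q_{m+1}q_{m+2}$ is not horizontal.

\medskip
Now multiply all $x$-coordinates in both drawings by $K+1$. Fill the centres $C$ and $C'$ of the two spirals with books of length $K$ whose spines are $s=q_{m+1}q_{m+2}$ and $s'=q'_{m+1}q'_{m+2}$. By Lemma~\ref{lem:fill} these books can be added to both drawings.

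So far we have used $2K+2m+6<n$ vertices. The remaining ones form a third book in the face $q_1zz'$, with spine $q_1z$. Lemma~\ref{lem:fill} applies again, because the area of this face divided by its height is $2h(K+1)$, which exceeds $n$ for large $m$. The third book plays no further role.

We obtain a planar 3-tree on $n$ vertices with a wound grid drawing $\Gamma$ and an unwound grid drawing $\Gamma'$. They have the same outer triangle, and their bounding box has area
\[
8h^2(K+1)\le9h^2K=\big(12(m+2)4^m\big)^2\le n^2 .
\]

\subsection{The spirals cannot unwind}

As the chain we take the edges of the first spiral and of the second, joined at their common edge:
\[
q'_{m+1}q'_{m+2},\ \dots,\ q'_1q'_2,\ q_0q_1,\ q_1q_2,\ \dots,\ q_{m+1}q_{m+2}.
\]
The chain runs outwards through the counterclockwise spiral and inwards through the clockwise one. Each term of $\Phi$ is therefore one of the angles $\varphi_i$ of one of the spirals. Thus, in every drawing that can be reached from $\Gamma$ by a planar morph, $\Phi$ is the sum of the two slacks.

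\begin{lemma}\label{lem:wound}
Let $X=25^m/m^2$ and let $m$ be large. Then every half-grid drawing of area at most $X$ in which both spirals have slack less than $4\pi$ is locked.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:short}, $\area(C)\ge K/8$. Since $\Delta_0$ lies in the outer triangle, Lemma~\ref{lem:spiral} gives $\rho(C)^3\le8\kappa^{m-23}X/K$. The same bound holds for $C'$. Using $K=4^m$ and $\kappa=4^4/5^5$, we get
\[
\frac{\rho(C)\,\rho(C')\,X}{K^2}
\le\frac{4\,\kappa^{2(m-23)/3}\,X^{5/3}}{K^{8/3}}
=4\kappa^{-46/3}\Big(\frac{X}{25^m}\Big)^{5/3}
=O(m^{-10/3}).
\]
Since $L^2=O(m^2)$, inequality~\eqref{eq:locked} holds for large $m$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:quadratic}]
Suppose that $\Gamma=\Gamma_0,\Gamma_1,\dots,\Gamma_N=\Gamma'$ is a grid morph of area at most $X=25^m/m^2$. We show by induction that every $\Gamma_k$ is locked and has twist at most $2\pi$.

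In $\Gamma_0$ the vectors $f_i$ of the first spiral all have positive $y$-coordinate and non-positive $x$-coordinate. So its slack is less than $\pi/2$, and the same holds for its mirror image. By Lemma~\ref{lem:wound}, $\Gamma_0$ is locked. Its twist is a multiple of $\pi$ that is less than $\Phi+2\pi<3\pi$, so it is at most $2\pi$.

Assume that the claim holds for $\Gamma_k$. By the first part of Lemma~\ref{lem:step}, we have $\Phi<4\pi$ throughout the step $\langle\Gamma_k,\Gamma_{k+1}\rangle$. By Lemma~\ref{lem:wound}, the middle drawing of the step and $\Gamma_{k+1}$ are locked. The second part of Lemma~\ref{lem:step} now gives $\tau(\Gamma_{k+1})=\tau(\Gamma_k)$. This completes the induction.

In particular, $\Phi<2\pi$ in $\Gamma'$, and Lemma~\ref{lem:spiral} applies to the first spiral of $\Gamma'$. But there $\Delta_m$ contains a copy of $\Delta_0$ scaled by $\frac12$, so the left side of the inequality in Lemma~\ref{lem:spiral} is at least $\frac1{32}$. For large $m$ this is a contradiction.

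Every grid morph from $\Gamma$ to $\Gamma'$ therefore has area greater than $25^m/m^2=K^{\log_25}/m^2$. Since $K=\Theta(n/\log n)$ and $m=O(\log n)$, this is $\Omega(n^{\log_25}/\log^5n)$. Finally, $\log_25>2.321$. \qed
\end{proof}

\section{Morphing planar 3-trees on a refined grid}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. It shows that the difficulty in our examples is caused by the grid alone: on a finer grid they can be morphed inside their fixed outer triangles.

We begin by recalling weighted Schnyder drawings in the case of a planar 3-tree with outer vertices $a_1,a_2,a_3$. Give the interior faces positive weights with sum $W$. Points are described by barycentric coordinates with respect to $a_1,a_2,a_3$, scaled to have sum $W$. Let $v$ be the interior vertex adjacent to all three outer vertices. Let $C_i$ be the 3-cycle obtained from $a_1a_2a_3$ by replacing $a_i$ with $v$, and let $W_i$ be the total weight inside $C_i$. Then $v$ is placed at $(W_1,W_2,W_3)$. A vertex inside $C_3$ whose coordinates in the weighted Schnyder drawing of $C_3$ are $(b_1,b_2,b_3)$ is placed at
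\begin{equation}\label{eq:schnyder}
(W_1+b_1,\ W_2+b_2,\ b_3),
\end{equation}
and the vertices inside $C_1$ and $C_2$ are placed symmetrically.

We use two known facts. For all positive weights this placement is a planar drawing~\cite{Schnyder,Dhandapani}. The linear morph between two such drawings that have the same outer triangle and differ only in their weights is planar~\cite{BHL}.

\begin{proof}[of Theorem~\ref{thm:upper}]
Let $D=2n-5$ be the number of interior faces. Call a 3-cycle \emph{finished} if its interior is drawn as a weighted Schnyder drawing, with respect to the current positions of its three vertices, for positive integer weights with sum $D$. Every interior face is finished.

Starting from $\Gamma$, we process the interior vertices in the reverse of the order in which they were inserted. Let $v$ be the next vertex and let $C$ be the 3-cycle in which it was inserted. The vertex $v$ and the vertices of $C$ have not moved yet, so they lie in $\Z^2$. The three cycles $C_1,C_2,C_3$ into which $v$ splits $C$ are finished. We finish $C$ by three linear morphs that move only vertices inside $C$.
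\begin{enumerate}
\item Move $v$ to the centroid of $C$, and let each vertex inside $C_i$ keep its barycentric coordinates with respect to $C_i$. This is a linear morph. It is planar because at all times the interior of $C_i$ is a non-degenerate affine image of its initial drawing.

\item Morph to the weighted Schnyder drawing of $C$ given by the current weights, which have sum $3D$. The vertex $v$ stays at the centroid $(D,D,D)$. Consider a vertex inside $C_3$ with coordinates $(b_1,b_2,b_3)$ in $C_3$. Its third coordinate with respect to $C$, scaled as above, is $b_3$ before the morph, and by~\eqref{eq:schnyder} it is $b_3$ afterwards. So all vertices inside $C_3$ move parallel to one side of $C$. The signed area of each face inside $C_3$ is then an affine function of time with the same sign at both ends, and the face does not degenerate. The same argument applies to $C_1$ and $C_2$.

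\item Change the weights inside $C$ to positive integers with sum $D$. This is possible since $C$ contains at most $D$ faces, and the resulting linear morph is planar by the second fact above.
\end{enumerate}
After each of these morphs, every vertex inside $C$ is a convex combination of the vertices of $C$ with coefficients in $\frac1{3D}\Z$. So the morph has refinement $3D=6n-15$.

After $3(n-3)$ linear morphs the outer triangle is finished. It contains exactly $D$ faces, so all weights are~1 and the final drawing depends only on the positions of the outer vertices. We do the same for $\Gamma'$ and join the first morph to the reverse of the second. \qed
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

We have shown that straight-line morphing on the grid can need polynomially more area than the two given drawings, and more than the quadratic area in which every planar graph can be drawn. For planar 3-trees with a fixed outer face, the worst-case refinement factor lies between $\Omega(n/\log n)$ and $6n-15$.

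The question of Biedl, Lubiw and Spalding-Jamieson~\cite{BLS} for square grids and a free outer face remains open. Our argument needs rungs whose length relative to the outer triangle is small compared with $1/\sqrt X$. A drawing on an $O(n)\times O(n)$ grid has no such rungs once $X$ is a large multiple of $n^2$, so a negative answer would require a different invariant.

We do not know the correct exponent in Theorem~\ref{thm:quadratic}, even for planar 3-trees. We also do not know whether Theorem~\ref{thm:upper} extends to all triangulations, that is, whether some refinement factor that depends only on $n$ is always enough.

\end{document}
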